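\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\TT{\mathbb T}
\def\PG{\mathcal P}
\def\AL{\overline{\mathcal A}}
\def\GG{\overline{\mathcal G}}
\def\Aut{\operatorname{Aut}}
\def\Hom{\operatorname{Hom}}
\def\tr{\operatorname{tr}}
\def\mob{\operatorname{mob}}
\def\Hkin{\mathcal H_{\rm kin}}
\def\Haut{\mathcal H_{\rm Aut}}
\def\Sub{\mathcal S}
\def\LC{\mathcal C}
\def\GC{G_{\C}}
\def\mm{\mathfrak m}
\def\dn{{\downarrow}}
\newenvironment{Proof}{\par\noindent\textbf{Proof:} }{\hfill$\Box$\par\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{The Automorphism-Invariant Hilbert Space\\ of Loop Quantum Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
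\maketitle

\begin{abstract}
\noindent We determine all gauge-invariant solutions of the constraint imposed by
the automorphisms of the path groupoid, for every compact Lie gauge group $G$ and
without assuming positivity or continuity. Spin network functions modulo
automorphisms are exactly the locally constant functions on the space of conjugacy
classes of closed subgroups of $G$. This gives an automorphism-invariant Hilbert
space with one orthonormal basis vector for each such class, extending the result
of Bahr and Thiemann for $U(1)$. For $SU(2)$ the basis is labelled by the finite
subgroups of type $ADE$ and three continuous groups. We prove the conjecture that
products of separate Wilson loops span this space, show that they are not a basis,
and compute their inner products. The analogous conjecture fails for $SU(27)$.
\end{abstract}

\section{Introduction}

The wave functions of Loop Quantum Gravity depend on a generalized connection, that
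is, on a functor from the path groupoid $\PG$ of a spatial manifold $\Sigma$ to a
compact gauge group $G$. The diffeomorphism constraint is solved by invariant
linear functionals on the span of the spin network functions, and a rigging map
provides an inner product \cite{ALMMT,GM}. The outcome depends on how far the
diffeomorphism group is enlarged in the quantum theory \cite{Zapata,FR}. Velhinho
\cite{Vel} proposed to use the full automorphism group $\Aut(\PG)$.

Bahr and Thiemann \cite{BT} worked out the consequences of this proposal. They
showed that automorphisms identify graphs with the same combinatorics. For $G=U(1)$
they computed the invariant Hilbert space $\Haut$, which has an orthonormal basis of
single Wilson loops of charge $n\geq0$. For $G=SU(2)$ an automorphism can turn a
spin network into a superposition of spin networks, and their computation does not
carry over. They conjectured that the classes of products of separate Wilson loops
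form a basis of the space of orbits and are total in $\Haut$. The inner products of
these vectors, and an orthonormal basis, were left open.

The closest later work concerns the action of $\Aut(F_n)$ on $G^n$, where $F_n$ is
the free group of rank $n$. Goldman \cite{Gol} and Gelander \cite{Gel} proved
ergodicity theorems for Haar measure. Cantat, Dupont and Martin-Baillon \cite{CDM}
for large $n$, and Avni and Gelander \cite{AG} for all $n\geq3$, classified the
ergodic invariant probability measures. Each is the Haar measure of $H^n$, for a
closed subgroup $H\subset G$, conditioned on a union of components. The constraint,
however, asks for \emph{all} invariant linear functionals. We will see that basis
states of $\Haut$ need not be measures. Moreover, a classification of measures does
not exclude solutions such as transversal derivatives of Haar measures, which need
not even be limits of invariant measures.

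In this article we solve the constraint completely. Let $D$ be the span of the
gauge-invariant spin network functions, and let $\hat f(H)$ be the integral of
$f\in D$ against the Ashtekar--Lewandowski measure of a closed subgroup $H\subset G$.
Our main result, Theorem \ref{Thm:Main}, holds for every compact Lie group and says:

\begin{quote}
\emph{A function $f\in D$ is annihilated by all automorphism-invariant functionals
if and only if $\hat f=0$. The functions $\hat f$ form a vector space with one basis
vector $e_K$ for each conjugacy class of closed subgroups $K\subset G$. Here
$e_K(H)=1$ if $H$ is conjugate into $K$, and $e_K(H)=0$ otherwise.}
\end{quote}

\noindent Declaring the $e_K$ orthonormal gives back the inner product of \cite{BT}
for $U(1)$. For connected semisimple $G$ we prove that it is a rigging map,
compatible with all observables. For $SU(2)$ we find all rigging maps and settle the
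conjecture of \cite{BT}.

The proof turns the space of solutions into the dual of a commutative algebra. Its
points are the reductive subgroups of the complexification of $G$. The main step is
to show that it has no nilpotent invariant elements, which is what rules out
solutions of derivative type.

Section \ref{Sec:Basics} reduces the problem to a free group and describes the space
of closed subgroups. Section \ref{Sec:Unitarity} introduces $\hat f$ and gives a
short proof of unitarity for general $G$. Section \ref{Sec:Constraint} proves the
main theorem, and section \ref{Sec:Hilbert} constructs $\Haut$. The classical
results we use are stated in the appendix and quoted as (A1)--(A6).

\section{Basics}\label{Sec:Basics}

\subsection{Paths and loops}

Let $\Sigma$ be a connected analytic manifold of dimension at least two. A curve is
a finite concatenation of embeddings of compact intervals which are analytic up to
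and including the endpoints. The groupoid $\PG$ consists of curves modulo
reparametrization and retracing, composed from left to right. Any finite set of
paths lies in the subgroupoid $\PG_\gamma$ generated by a connected graph $\gamma$,
and $\PG_\gamma$ is free on the edges of $\gamma$ \cite{AL}. Fix $o\in\Sigma$, and let
$L$ be the group of paths from $o$ to $o$.

\begin{Lemma}\label{Lem:Free}
$L$ is a free group of infinite rank.
\end{Lemma}

\begin{Proof}
Let $\mathcal E$ be the set of germs of one-dimensional analytic submanifolds at
points of $\Sigma$. Every embedded open analytic arc lifts to $\mathcal E$, and we
take these lifts as a basis of the topology. If the intersection of two such arcs
accumulates at a common point, they have the same germ there by the identity
theorem. So $\mathcal E$ is a Hausdorff one-manifold immersed in $\Sigma$. Pulling
back a Riemannian metric shows that each component is metrizable, hence a line or a
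circle.

Each analytic piece of a curve lifts to an oriented arc in $\mathcal E$ that depends
only on its oriented image. Conversely, compact arcs in $\mathcal E$ project to
curves. A functor on $\PG$ is therefore the same as an assignment of morphisms to
the oriented compact arcs of $\mathcal E$, which is multiplicative under subdivision
and inverted under reversal.

Choose a point $z_0$ in each component. On a line, such an assignment is determined
by its values on the arcs from $z_0$ to $z\neq z_0$, and these values are arbitrary.
On a circle the same holds for the positively oriented arcs starting at $z_0$, up to
and including one full turn. Thus $\PG$ is the free groupoid on a connected graph
with vertex set $\Sigma$, and $L$ is free on the edges outside a spanning tree. The
full turns belong to no tree. There are infinitely many of them, since every round
circle in a chart gives a component of $\mathcal E$.
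\end{Proof}

We fix a free basis $X$ of $L$ and call its elements \emph{basis loops}.

\subsection{Connections and spin networks}

Let $G$ be a compact Lie group, not necessarily connected, and let $R$ be the
algebra spanned by the matrix elements of its finite-dimensional representations.
The gauge transformations $\GG=G^\Sigma$ act on $\AL=\Hom(\PG,G)$. A function on
$\AL$ is \emph{polynomial} if it has the form $F(A(p_1),\ldots,A(p_n))$ with
$F\in R^{\otimes n}$. The gauge-invariant polynomial functions form the space $D$.
An automorphism $\phi$ of $\PG$ acts by $(U(\phi)f)(A)=f(A\circ\phi)$, and we put
\begin{equation}
D_0=\operatorname{span}\{U(\phi)f-f:\ f\in D,\ \phi\in\Aut(\PG)\}.
\end{equation}
The gauge-invariant solutions of the automorphism constraint are the linear
functionals on $D/D_0$.

If $F\in R^{\otimes n}$ is invariant under simultaneous conjugation and $l_i\in L$,
we write $F(l_1,\ldots,l_n)$ for the function $A\mapsto F(A(l_1),\ldots,A(l_n))$. It
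lies in $D$.

\begin{Lemma}\label{Lem:Loops}
Every $f\in D$ equals $F(l_1,\ldots,l_n)$ for distinct basis loops $l_i$. The
operators $U(\phi)$ on $D$ are precisely the maps
$F(l_1,\ldots,l_n)\mapsto F(\theta l_1,\ldots,\theta l_n)$ with $\theta\in\Aut(L)$.
\end{Lemma}

\begin{Proof}
Choose paths $q_x$ from $o$ to $x$, with $q_o$ trivial. The gauge transformation
$x\mapsto A(q_x)$ replaces the holonomy along $p:x\to y$ by the holonomy along the
loop $q_xpq_y^{-1}$. Writing these loops as words in $X$, and averaging over constant
gauge transformations, gives the first claim.

Given $\phi$, take $\theta(l)=q_{\phi(o)}\phi(l)q_{\phi(o)}^{-1}$. Given $\theta$,
let $\phi$ fix all points and put $\phi(p)=q_x^{-1}\theta(q_xpq_y^{-1})q_y$.
\end{Proof}

\subsection{Closed subgroups of the gauge group}

Let $\Sub=\Sub(G)$ be the set of conjugacy classes of closed subgroups of $G$. We use
the same letter for a subgroup and its class, and write $H\leq K$ if $H$ is conjugate
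to a subgroup of $K$. Comparing dimensions and numbers of components shows that this
is a partial order without infinite descending chains. So we may argue by induction
on $K$.

\begin{Definition}
Let $e_K$ be the indicator function of $\dn K=\{H\in\Sub:H\leq K\}$, and let
$\LC=\LC(G)$ be the linear span of the $e_K$. A \emph{cell at $K$} is a set
$\dn K\setminus(\dn K_1\cup\dots\cup\dn K_r)$ with $r\geq0$ and all $K_i<K$.
\end{Definition}

The topology in the next lemma is familiar from equivariant topology
\cite{tD,Green}. We include proofs because we need the basis $e_K$.

\begin{Lemma}\label{Lem:Stone}
\begin{itemize}
\item[(i)] The $e_K$ are linearly independent.
\item[(ii)] A function on $\Sub$ lies in $\LC$ if and only if, for every $K$, it is
constant on some cell at $K$.
\item[(iii)] The sets $\dn K$ and their complements generate a compact Hausdorff
topology, for which $\LC$ is the algebra of locally constant functions.
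\item[(iv)] A unital subalgebra of $\LC$ that separates points equals $\LC$.
\end{itemize}
\end{Lemma}

\begin{Proof}
(i) Evaluate a finite linear relation at a maximal $K$ with nonzero coefficient.

(ii) Two cells at $K$ intersect in a cell at $K$, so for necessity it suffices to
consider $e_{K'}$. If $K\leq K'$, it is constant on $\dn K$. Otherwise $K$ acts on
$G/K'$ without fixed points, and by (A2) with finitely many isotropy types $K_i<K$. A
subgroup of $K$ that is conjugate into $K'$ fixes a point of $G/K'$. Hence $e_{K'}$
vanishes on the cell defined by the $K_i$.

For sufficiency, we show by induction that any $u$ with the stated property agrees
on $\dn K$ with a finite combination of the $e_{K'}$, $K'\leq K$. The function
$u-u(K)e_K$ vanishes on a cell at $K$, defined by $K_1,\ldots,K_r$. For
$i=1,\ldots,r$ in turn, the induction hypothesis lets us subtract a combination
supported in $\dn K_i$ so that the remainder vanishes on $\dn K_i$. Values outside
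$\dn K_i$ do not change, so the final remainder vanishes on $\dn K$. Now take $K=G$.

(iii) By (ii) the cells at $K$ form a neighbourhood basis of $K$, which identifies
$\LC$. The space is Hausdorff by antisymmetry. An open cover of $\dn K$ has a member
containing a cell at $K$, and the remaining sets $\dn K_i$ are compact by induction.
So $\Sub=\dn G$ is compact.

(iv) Elements of $\LC$ take finitely many values. By interpolation, the subalgebra
contains the indicator functions of their level sets. These sets generate a Boolean
algebra of clopen sets that separates points, and by compactness it contains every
clopen set.
\end{Proof}

\section{Unitarity of automorphisms}\label{Sec:Unitarity}

For a closed subgroup $H\subset G$, let $\mu_H$ be the Ashtekar--Lewandowski measure
on $\Hom(\PG,H)\subset\AL$. Under $\mu_H$ the holonomies along the edges of a graph
are independent and Haar distributed in $H$. Thus $\Hkin=L^2(\AL,\mu_G)$.

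\begin{Definition}
For $f\in D$ define a function on $\Sub$ by $\hat f(H)=\int f\,d\mu_H$.
\end{Definition}

\begin{Lemma}\label{Lem:Haar}
If $l_1,\ldots,l_n$ are part of any free basis of $L$ and $f=F(l_1,\ldots,l_n)$, then
\begin{equation}\label{Gl:Haar}
\hat f(H)=\int_{H^n}F(h_1,\ldots,h_n)\,dh_1\cdots dh_n .
\end{equation}
In particular $\hat f=0$ for all $f\in D_0$.
\end{Lemma}

\begin{Proof}
Choose a connected graph $\gamma$ with all $l_i\in\PG_\gamma$. A maximal tree gives a
basis of $L_\gamma=L\cap\PG_\gamma$ whose holonomies are independent and Haar
distributed. The $l_i$ generate a free factor of $L$, hence by (A1) a free factor of
$L_\gamma$. So they extend to a second basis of $L_\gamma$. The two bases differ by
Nielsen moves, and these preserve product Haar measure. This proves (\ref{Gl:Haar}).
The last claim follows from Lemma \ref{Lem:Loops}, since $\theta$ maps bases to bases.
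\end{Proof}

\begin{Corollary}
For every compact Lie group $G$, all $U(\phi)$ are unitary on $\Hkin$.
\end{Corollary}

\begin{Proof}
Averaging over $\GG$ maps polynomial functions into $D$, preserves $\mu_G$-integrals
and commutes with $U(\phi)$. Hence $\int U(\phi)f\,d\mu_G=\int f\,d\mu_G$ for all
polynomial $f$. Apply this to $|f|^2$, and use density and invertibility.
\end{Proof}

For $U(1)$ and $SU(2)$ this statement appears in \cite{BT}, where the relevance of
Nielsen's theorem was pointed out.

\begin{Lemma}\label{Lem:Onto}
The map $f\mapsto\hat f$ sends $D$ onto $\LC$.
\end{Lemma}

\begin{Proof}
By (\ref{Gl:Haar}) there is a unitary representation $W$ such that $\hat f(H)$ depends
only on the orthogonal projection onto $W^H$. For $H\subset K$ we therefore have
$\hat f(H)=\hat f(K)$, unless $H$ fixes a unit vector orthogonal to $W^K$. By (A2),
$K$ acts on the sphere of such vectors with finitely many isotropy types, all of
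them proper. So $\hat f$ is constant on a cell at $K$, and $\hat f\in\LC$.

If $f$ and $f'$ depend on disjoint sets of basis loops, then
$\widehat{ff'}=\hat f\hat f'$. Since $X$ is infinite, we can always arrange this
without changing $\hat f$ or $\hat f'$. So the image is a unital subalgebra.

It remains to separate two distinct classes, say $H\not\leq H'$. Choose
$h_1,\ldots,h_n$ generating a dense subgroup of $H$. This tuple lies outside the
compact set $\bigcup_{g\in G}(gH'g^{-1})^n$. The distance to that set in a
bi-invariant metric is a conjugation-invariant continuous function. Its integral is
positive over $H^n$ and zero over $H'^n$. A sufficiently close invariant
approximation in $R^{\otimes n}$ separates $H$ from $H'$. Now apply
Lemma \ref{Lem:Stone}(iv).
\end{Proof}

\section{Solving the automorphism constraint}\label{Sec:Constraint}

We now show that $\hat f=0$ implies $f\in D_0$. Let $\GC$ be the complexification of
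$G$, so that $R=\C[\GC]$, and let $\mathfrak g$ be its Lie algebra. Representations
are finite-dimensional and are regarded as rational representations of $\GC$.

\subsection{The algebra of separated loops}

Regard $R_\infty=\bigcup_nR^{\otimes n}$ as a space of functions of variables
$g_1,g_2,\ldots$. Each $\theta\in\Aut(F_n)$ acts on $R^{\otimes n}$ by substitution,
which we write as $F\mapsto F\circ\theta$.

\begin{Definition}
Let $B$ be the quotient of $R_\infty$ by the span of all $F\circ\theta-F$. For
$F\in R^{\otimes n}$ and $F'\in R^{\otimes m}$ put
\begin{equation}
[F]\,[F']=\big[F(g_1,\ldots,g_n)\,F'(g_{n+1},\ldots,g_{n+m})\big].
\end{equation}
\end{Definition}

Permutations of the variables are automorphisms, and automorphisms extend to
additional variables by the identity. So this product is well defined, and $B$ is a
commutative unital algebra of countable dimension. Multiplying by moving to disjoint
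variables is the same device as in Neretin's double coset semigroups \cite{Ner}.

For a representation $(\pi_W,W)$ define the matrix
$P_W=[\pi_W(g_1)]\in\operatorname{End}(W)\otimes B$. The entries of these matrices
generate $B$.

\begin{Lemma}
We have $P_\C=1$ for the trivial representation, and $P_{W'}t=tP_W$ for every
intertwiner $t:W\to W'$. Furthermore
\begin{equation}\label{Gl:P}
P_W^2=P_W,\qquad P_{W^*}=P_W^{\sf T},\qquad
P_{W\otimes W'}\,(P_W\otimes P_{W'})=P_W\otimes P_{W'} .
\end{equation}
\end{Lemma}

\begin{Proof}
The first two statements are immediate. The three left hand sides in (\ref{Gl:P})
are the classes of $\pi_W(g_1g_2)$, of $\pi_W(g_1^{-1})^{\sf T}$ and of
$\pi_W(g_1g_2)\otimes\pi_{W'}(g_1g_3)$. Nielsen moves turn these into the right hand
sides.
\end{Proof}

Simultaneous conjugation commutes with substitutions. So $\GC$ acts rationally on $B$
by algebra automorphisms, and $B^G=B^{\GC}$. Let $\rho:B\to\Lambda$ be a homomorphism
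to a commutative algebra, and let $a\in\GC(\Lambda)$. Composing with the coaction
$B\to B\otimes R$ gives a homomorphism $a\cdot\rho$ with
\begin{equation}\label{Gl:Conj}
(a\cdot\rho)(P_W)=\pi_W(a)\,\rho(P_W)\,\pi_W(a)^{-1},\qquad
a\cdot\rho=\rho\ \text{ on }B^G .
\end{equation}

\subsection{Characters}

Let $H\subset\GC$ be a reductive algebraic subgroup, possibly disconnected. Let
$p_W^H$ be the $H$-equivariant projection of $W$ onto $W^H$. By (A3), $H$ is
conjugate to $K_\C$ for a closed subgroup $K\subset G$. Haar integration over powers
of $K$, followed by conjugation, gives a homomorphism $\chi_H:B\to\C$ with
$\chi_H(P_W)=p_W^H$. The next lemma is an algebraic relative of the Kawada--It\^o
theorem on idempotent measures \cite{KI}.

\begin{Lemma}\label{Lem:Characters}
Every maximal ideal of $B$ is the kernel of some $\chi_H$.
\end{Lemma}

\begin{Proof}
By (A6) a maximal ideal is the kernel of a homomorphism $\chi:B\to\C$. Put
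$\lambda(u)=\chi[u(g_1)]$ for $u\in R$. Then $\lambda(1)=1$, and
$\chi[F]=\lambda^{\otimes n}(F)$ for $F\in R^{\otimes n}$. So $\lambda^{\otimes n}$ is
invariant under $\Aut(F_n)$. Consider the proper ideal
\[
I=\{u\in R:\ \lambda(uu')=0\text{ for all }u'\in R\}.
\]
It is stable under inversion, because $\lambda$ is invariant under inversion.

The form $(u,u')\mapsto\lambda(uu')$ is nondegenerate on $R/I$. Hence the null space
of $(F,F')\mapsto\lambda^{\otimes2}(FF')$ is $I\otimes R+R\otimes I$. This null space
is $\Aut(F_2)$-invariant. For $u\in I$ it contains $u(g_1)$, and therefore
$u(g_1g_2)$. It follows that the nonempty zero set $H$ of $I$ is a subgroup, and that
$I$ is a Hopf ideal. By (A4), $R/I=\C[H]$, and $\lambda$ descends to this algebra.

Finally, invariance gives
$\lambda^{\otimes2}\big(u'(g_1)u(g_1g_2)\big)=\lambda(u')\lambda(u)$ for all
$u,u'\in R$. This says that the function $g\mapsto\lambda(u(g\,\cdot))-\lambda(u)$
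lies in $I$. So $\lambda$ is a normalized left-invariant functional on $\C[H]$. By
(A4), $H$ is reductive and $\chi(P_W)=p_W^H$ for all $W$.
\end{Proof}

\subsection{Rigidity}

Knowing the characters is not enough, because $B$ could contain nilpotent elements.
We exclude invariant ones by showing that $\chi_H$ can only be deformed by
conjugation. This is in the spirit of the rigidity theorems for reductive subgroups,
see \cite{Brion}. An additional difficulty here is that $B$ is not finitely generated
in general, so we first need a local finiteness statement.

Fix $H$, and write $\chi=\chi_H$, $p_W=p_W^H$ and $\mm=\ker\chi$. Let $R^H$ be the
algebra of right $H$-invariant functions. It consists of the functions
$g\mapsto\xi(gw)$, with $w\in W^H$ and $\xi\in W^*$ for some $W$.

\begin{Lemma}\label{Lem:Noether}
The local ring $B_\mm$ is Noetherian.
\end{Lemma}

\begin{Proof}
By (A5), $R^H$ is generated by a finite-dimensional subspace stable under left
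translations. Let $V$ be the dual of this subspace, and let $v\in V^H$ be evaluation
at the identity. We obtain an equivariant surjection
$\bigoplus_{k\geq0}(V^*)^{\otimes k}\to R^H$.

Any $w\in W^H$ defines an equivariant map $W^*\to R^H$. By complete reducibility it
lifts through this surjection. Transposing the lift and evaluating at the identity
gives $w=\sum_kt_k(v^{\otimes k})$, a finite sum with intertwiners
$t_k:V^{\otimes k}\to W$. Thus $W^H$ has a basis of the form $t_i(v^{\otimes k_i})$.

Put $\tilde v=P_Vv\in V\otimes B_\mm$ and $x_i=t_i(\tilde v^{\otimes k_i})$. By
(\ref{Gl:P}) we have $P_Wx_i=x_i$. The image of $P_W$ is a direct summand of
$W\otimes B_\mm$ whose reduction modulo $\mm$ is $W^H$. By Nakayama's lemma the $x_i$
generate it. The same construction for $W^*$ gives covectors $y_j$ with
$y_jP_W=y_j$ that reduce to a basis of $(W^*)^H$. The matrix $M_{ji}=y_j(x_i)$ is
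invertible, since $W^H$ and $(W^*)^H$ are dual to each other. We claim that
\begin{equation}\label{Gl:Rational}
P_W=\sum_{i,j}x_i\,(M^{-1})_{ij}\,y_j .
\end{equation}
Indeed, the right hand side fixes each $x_i$ and vanishes on the kernel of $P_W$.

Let $B'\subset B_\mm$ be the algebra generated by the finitely many coordinates of
$\tilde v$, localized at its intersection with $\mm B_\mm$. It is a Noetherian local
subring. By (\ref{Gl:Rational}) it contains the entries of every $P_W$, hence the
image of $B$. Elements of $B\setminus\mm$ are units in $B'$. So $B'=B_\mm$.
\end{Proof}

\begin{Lemma}\label{Lem:Derivation}
Let $\delta:B\to\C$ be linear with $\delta(bb')=\chi(b)\delta(b')+\delta(b)\chi(b')$.
Then there is $Y\in\mathfrak g$ such that $\delta(P_W)=[\pi_W(Y),p_W]$ for all $W$.
\end{Lemma}

\begin{Proof}
Write $\delta_W=\delta(P_W)$. The first relation in (\ref{Gl:P}) gives
\begin{equation}\label{Gl:Lin}
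\delta_W=\delta_Wp_W+p_W\delta_W,\qquad\text{hence}\qquad p_W\delta_Wp_W=0 .
\end{equation}
Let $w\in W^H$ and $w'\in W'^H$, and put
$z=\delta_Ww\otimes w'+w\otimes\delta_{W'}w'$. The third relation gives
$\delta_{W\otimes W'}(w\otimes w')+p_{W\otimes W'}z=z$. Since $w$ and $w'$ are fixed
by $H$,
\[
p_{W\otimes W'}z=p_W\delta_Ww\otimes w'+w\otimes p_{W'}\delta_{W'}w'=0
\]
by (\ref{Gl:Lin}). Thus $\delta_{W\otimes W'}(w\otimes w')=z$.

This says that $u\mapsto\delta[u(g_1)]$ is a derivation of $R^H$ at the base point
of $\GC/H$. By (A5) it is differentiation along some $Y\in\mathfrak g$. Applied to
$u(g)=\xi(gw)$, this yields $\delta_Wp_W=\pi_W(Y)p_W$ for all $W$. Using this for
$W^*$ and transposing, the second relation in (\ref{Gl:P}) gives
$p_W\delta_W=-p_W\pi_W(Y)$. Insert both identities into (\ref{Gl:Lin}).
\end{Proof}

\begin{Lemma}\label{Lem:Rigid}
Every $b\in B^G$ equals the constant $\chi(b)$ in $B_\mm$.
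\end{Lemma}

\begin{Proof}
Let $\rho_k:B\to\Lambda_k=B_\mm/\mm^kB_\mm$ be the quotient map. We show by induction
that $\rho_k=a_k\cdot\chi$, where $a_k\in\GC(\Lambda_k)$ is a finite product of
exponentials of elements of $\mathfrak g\otimes\mm\Lambda_k$. These exponentials are
finite sums, because $\mm\Lambda_k$ is nilpotent.

For $k=1$ take $a_1=1$. Given $a_k$, lift its exponents to obtain
$a\in\GC(\Lambda_{k+1})$. The homomorphism $a^{-1}\cdot\rho_{k+1}$ agrees with $\chi$
modulo the finite-dimensional ideal $J=\mm^k\Lambda_{k+1}$. Since $J^2=0$, their
difference is a derivation at $\chi$ with values in $J$. Apply
Lemma \ref{Lem:Derivation} to each of its components. We get
$Y\in\mathfrak g\otimes J$ with
\[
(a^{-1}\cdot\rho_{k+1})(P_W)=p_W+[\pi_W(Y),p_W]=\pi_W(e^Y)\,p_W\,\pi_W(e^Y)^{-1}.
\]
The entries of the $P_W$ generate $B$, so $a_{k+1}=ae^Y$ completes the induction.

By (\ref{Gl:Conj}), $b-\chi(b)$ lies in $\mm^kB_\mm$ for every $k$.
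Lemma \ref{Lem:Noether} and Krull's intersection theorem show that it is zero.
\end{Proof}

\subsection{The space of solutions}

We can now prove the main result.

\begin{Theorem}\label{Thm:Main}
For every compact Lie group $G$, the map $f\mapsto\hat f$ induces an isomorphism
\begin{equation}
D/D_0\;\cong\;\LC=\bigoplus_{K\in\Sub}\C\,e_K .
\end{equation}
Write $\hat f=\sum_Kc_K(f)e_K$. Then the automorphism-invariant linear functionals on
$D$ are exactly the sums $\sum_K\alpha_Kc_K$, with arbitrary and uniquely determined
coefficients $\alpha_K\in\C$.
\end{Theorem}

\begin{Proof}
By Lemmas \ref{Lem:Haar} and \ref{Lem:Onto}, only injectivity remains. Suppose that
$f=F(l_1,\ldots,l_n)$, with distinct basis loops $l_i$, satisfies $\hat f=0$. Put
$b=[F]\in B^G$.

Let $\mm$ be any maximal ideal of $B$. By Lemma \ref{Lem:Characters},
$\mm=\ker\chi_H$, where $H$ is conjugate to some $K_\C$. Invariance of $b$ and
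(\ref{Gl:Haar}) give $\chi_H(b)=\hat f(K)=0$. By Lemma \ref{Lem:Rigid}, $b$ vanishes
in $B_\mm$. As this holds for all $\mm$, we have $b=0$.

So $F=\sum_i(F_i\circ\theta_i-F_i)$, a finite sum with $F_i\in R^{\otimes m}$ and
$\theta_i\in\Aut(F_m)$ for some $m\geq n$. After averaging over conjugation, the $F_i$
are invariant. Choose further basis loops $l_{n+1},\ldots,l_m$, and extend each
$\theta_i$ to $L$ by fixing the rest of $X$. Lemma \ref{Lem:Loops} gives $f\in D_0$.
\end{Proof}

Since $D/D_0$ has countable dimension, the theorem also gives back the known fact
that $\Sub$ is countable. We next locate the measures among the solutions. The
result is the infinite-rank counterpart of the classification in \cite{CDM,AG}.

\begin{Corollary}\label{Cor:Measures}
The automorphism-invariant complex Radon measures on $\AL/\GG$ are the sums
$\sum_Hw_H\mu_H$ with $\sum_H|w_H|<\infty$.
\end{Corollary}

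\begin{Proof}
Such sums are invariant by Lemma \ref{Lem:Haar}. Conversely, by the Jordan
decomposition it suffices to treat a positive invariant measure $\sigma$. The theorem
gives $\int f\,d\sigma=\nu(\hat f)$ for a linear functional $\nu$ on $\LC$. Let
$f_1,\ldots,f_N$ be copies of $f$ on disjoint sets of basis loops. Then
\[
0\leq\int\Big|\frac1N\sum_if_i\Big|^2d\sigma
=\frac{N-1}{N}\,\nu(|\hat f|^2)+\frac1N\int|f|^2d\sigma .
\]
Letting $N\to\infty$ shows that $\nu$ is nonnegative on clopen sets. By compactness
it extends to a finite measure on the countable space $\Sub$, with weights $w_H$.
Finally, $D$ is dense in $C(\AL/\GG)$.
\end{Proof}

\section{The automorphism-invariant Hilbert space}\label{Sec:Hilbert}

\subsection{Observables and the rigging map}

We use the following standard requirements \cite{ALMMT,GM}.

\begin{Definition}
An \emph{observable} is a linear map $O:D\to D$ that commutes with all $U(\phi)$ and
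has an adjoint $O^\dagger:D\to D$ for the kinematical inner product. A \emph{rigging
map} is an antilinear map $\eta$ from $D$ to the invariant functionals such that
$\eta[f](f')$ is a positive semidefinite Hermitian form, and
\begin{equation}\label{Gl:RAQ}
\eta[Of](f')=\eta[f](O^\dagger f')
\end{equation}
for every observable $O$.
\end{Definition}

To verify (\ref{Gl:RAQ}) we need to know the observables. Let $\tau$ consist of
closed normal subgroups $N_1,N_2\subset G$ and an isomorphism
$\vartheta:G/N_1\to G/N_2$. By Goursat's lemma, the groups
\[
\Gamma_\tau=\{(g,g')\in G\times G:\ \vartheta(gN_1)=g'N_2\}
\]
are exactly the closed subgroups of $G\times G$ that project onto both factors.
Define $O_\tau$ on $F(l_1,\ldots,l_n)$, for distinct basis loops $l_i$, by replacing
$F(g_1,\ldots,g_n)$ with the average of $F(g_1',\ldots,g_n')$ over the cosets
$g_i'\in\vartheta(g_iN_1)$.

The space $D$ for the gauge group $G\times G$ is $D\otimes D$, and (\ref{Gl:Haar})
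gives
\begin{equation}\label{Gl:Goursat}
\int f\cdot O_\tau f'\,d\mu_G=\widehat{f\otimes f'}(\Gamma_\tau).
\end{equation}
The right hand side is automorphism-invariant. Hence $O_\tau$ is an observable, with
adjoint $O_{\tau^{-1}}$.

\begin{Lemma}\label{Lem:Observables}
If $G$ is connected and semisimple, every observable is a finite linear combination
of the $O_\tau$.
\end{Lemma}

\begin{Proof}
Let $O$ be an observable. Theorem \ref{Thm:Main}, applied to $G\times G$, gives a
linear functional $\nu$ on $\LC(G\times G)$ with
$\int f\cdot Of'\,d\mu_G=\nu(\widehat{f\otimes f'})$.

Given $h\in D$, move it to basis loops on which none of $f$, $f'$ and $Of'$ depends.
Replacing $f$ by $fh$ multiplies the integral by $\hat h(G)$. It multiplies
$\widehat{f\otimes f'}$ by $\hat h\circ{\rm pr}_1$, where ${\rm pr}_i$ sends a subgroup
to its image in the $i$-th factor. The same argument with $O^\dagger$ applies to the
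second factor. So $\nu$ annihilates the ideal generated by the functions
$u\circ{\rm pr}_i-u(G)$, with $u\in\LC(G)$ and $i=1,2$.

An ideal of $\LC(G\times G)$ contains the indicator function of the support of each
of its elements. By compactness it therefore contains all functions that vanish on
its zero set. Here the zero set consists of the classes of the $\Gamma_\tau$. There
are finitely many of these, because $G$ has finitely many closed normal subgroups
and each quotient has a finite outer automorphism group. So $\nu$ is a combination of
the corresponding evaluations, and (\ref{Gl:Goursat}) proves the claim.
\end{Proof}

\begin{Theorem}\label{Thm:Hilbert}
For every compact Lie group $G$, the formula
\begin{equation}\label{Gl:Rigging}
\eta[f](f')=\sum_{K\in\Sub}\overline{c_K(f)}\,c_K(f')
\end{equation}
defines a positive semidefinite form on $D$ whose null space is exactly $D_0$. The
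completion is the separable Hilbert space $\Haut=\ell^2(\Sub)$, with orthonormal basis
$\{e_K\}$. If $G$ is connected and semisimple, $\eta$ is a rigging map.
\end{Theorem}

\begin{Proof}
Everything except (\ref{Gl:RAQ}) follows from Theorem \ref{Thm:Main}. By
Lemma \ref{Lem:Observables} it suffices to check (\ref{Gl:RAQ}) for $O_\tau$.

Let $\tau H$ be the preimage in $G$ of $\vartheta(HN_1/N_1)$. If $g$ is Haar
distributed in $H$ and $g'$ is uniform in the coset $\vartheta(gN_1)$, then $g'$ is
Haar distributed in $\tau H$. Hence $\widehat{O_\tau f}(H)=\hat f(\tau H)$. Now
$\tau H\leq K$ holds if and only if $N_2\subset K$ and $H\leq\tau^{-1}K$. So on $\LC$
\begin{equation}\label{Gl:Action}
O_\tau e_K=\begin{cases}e_{\tau^{-1}K}&\text{if }N_2\subset K,\\
0&\text{otherwise.}\end{cases}
\end{equation}
The map $K\mapsto\tau^{-1}K$ is a bijection from the classes containing $N_2$ to those
containing $N_1$, with inverse $K\mapsto\tau K$. Thus $O_\tau$ is a partial isometry
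of $\ell^2(\Sub)$ with adjoint $O_{\tau^{-1}}$.
\end{Proof}

\subsection{The gauge group $G=U(1)$}

The closed subgroups are $U(1)$ and the cyclic groups $C_m$ of order $m\geq1$. A
Wilson loop of charge $n$ on a simple loop has mean $1$ on $C_m$ if $m\mid n$, and
mean $0$ otherwise. Its class is therefore $e_{C_{|n|}}$ for $n\neq0$, and $e_{U(1)}$
for $n=0$. So on gauge-invariant functions, (\ref{Gl:Rigging}) is the inner product
found in \cite{BT}.

\subsection{The gauge group $G=SU(2)$}

Up to conjugacy, the closed subgroups of $SU(2)$ are
\begin{itemize}
\item the cyclic groups $C_m$, $m\geq1$,
\item the binary dihedral groups $Q_m$ of order $4m$, $m\geq2$,
\item the binary polyhedral groups $2T$, $2O$, $2I$,
\item the maximal torus $\TT$, its normalizer $N$, and $G$ itself.
\end{itemize}
They label the orthonormal basis of $\Haut$. The largest element is $G$, and the
remaining order relations are generated by
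\begin{gather*}
C_m\leq C_{km}\leq\TT\leq N,\qquad Q_m\leq Q_{km}\leq N,\qquad C_{2m},\,C_4\leq Q_m,\\
Q_2,\,C_6\leq2T,\qquad 2T,\,Q_3,\,Q_4\leq2O,\qquad 2T,\,Q_3,\,Q_5\leq2I .
\end{gather*}
For $u=\hat f$ we can thus solve $u(H)=\sum_{K\geq H}c_K$ explicitly. First,
\begin{equation}\label{Gl:Six}
\begin{aligned}
c_G&=u(G),& c_N&=u(N)-u(G),\\
c_{2O}&=u(2O)-u(G),& c_\TT&=u(\TT)-u(N),\\
c_{2I}&=u(2I)-u(G),\quad& c_{2T}&=u(2T)-u(2O)-u(2I)+u(G).
\end{aligned}
\end{equation}
Let $u'$ be $u$ minus these six terms $c_Ke_K$, and let
$u''=u'-\sum_mc_{Q_m}e_{Q_m}$. With $\mob$ the M\"obius function,
\begin{equation}\label{Gl:Moebius}
c_{Q_m}=\sum_{k\geq1}\mob(k)\,u'(Q_{km}),\qquad
c_{C_m}=\sum_{k\geq1}\mob(k)\,u''(C_{km}).
\end{equation}
All sums are finite, because the expansion of $u$ is finite.

These functionals are not all measures. The indicator function of the single point
$C_k$ is $\sum_{d\mid k}\mob(k/d)\,e_{C_d}$, and $c_{C_1}$ takes the value $\mob(k)$ on
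it. These values are not summable. By Corollary \ref{Cor:Measures}, the basis state
$c_{C_1}$ is not a measure.

We can also describe the freedom in the inner product. By
Lemma \ref{Lem:Observables}, the observables are spanned by the three projections
$O_\tau$ with $\vartheta={\rm id}$ and $N_1=N_2$ equal to $1$, $\{\pm1\}$ or $G$. The
subgroups that do not contain $-1$ are the $C_m$ with $m$ odd. Theorem
\ref{Thm:Main} and (\ref{Gl:Action}) now give the following.

\begin{Corollary}\label{Cor:AllRigging}
The rigging maps for $SU(2)$ are exactly the positive semidefinite Hermitian forms on
$\LC$ for which the three subspaces
\[
\C e_G,\qquad\operatorname{span}\{e_K:-1\in K\neq G\},\qquad
\operatorname{span}\{e_{C_m}:m\text{ odd}\}
\]
are mutually orthogonal.
\end{Corollary}

We turn to the conjecture of \cite{BT}. It concerns the products of separate Wilson
loops
\[
T_{\vec\jmath}(A)=\prod_{k=1}^E\tr_{j_k}A(\ell_k),\qquad E\geq0,
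\]
where $\ell_1,\ldots,\ell_E$ are the petals of a flower graph. Let $V_j$ be the
representation of spin $j$. Since the petals are independent under every $\mu_H$,
\begin{equation}\label{Gl:Wilson}
\hat T_{\vec\jmath}=\prod_{k=1}^Ed_{j_k},\qquad d_j(H)=\dim V_j^H .
\end{equation}

\begin{Theorem}\label{Thm:Conjecture}
For $G=SU(2)$, the classes of the $T_{\vec\jmath}$ span $D/D_0$. Hence they are total
in the invariant Hilbert space of every rigging map. They are linearly dependent.
\end{Theorem}

\begin{Proof}
By (\ref{Gl:Wilson}) their span is the unital algebra generated by the $d_j$. By
Lemma \ref{Lem:Stone}(iv) it suffices to show that the $d_j$ separate points of $\Sub$.

Characters span a dense subspace of the continuous class functions. So the numbers
$d_j(H)$ determine the distribution of $\tr h$ under the Haar measure of $H$. This
distribution has finite support exactly when $H$ is finite. In that case it gives
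$|H|$, as the inverse of the mass at $2$, and it gives the orders of the elements of
$H$. The largest order is $|H|$ for $C_m$ and $|H|/2$ for $Q_m$. It is $6$, $8$, $10$
for the polyhedral groups of orders $24$, $48$, $120$. This separates the finite
subgroups. For $\TT$, $N$ and $G$, the pair $(d_1,d_2)$ is $(1,1)$, $(0,1)$ and
$(0,0)$ respectively.

Finally, only the trivial group fixes a nonzero spinor. So $d_{1/2}=2e_{C_1}$, and
$\hat T_{(1/2,1/2)}=2\,\hat T_{(1/2)}$.
\end{Proof}

Inserting (\ref{Gl:Wilson}) into (\ref{Gl:Six}), (\ref{Gl:Moebius}) and
(\ref{Gl:Rigging}) gives the inner product of any two such vectors as a finite sum.
For example, counting weights gives
\begin{gather*}
d_j=2\sum_{k\leq2j,\ k\text{ odd}}e_{C_k}\quad\text{for half-odd-integer }j,\\
d_1=e_\TT+2e_{C_2},\qquad d_2=e_N+e_{Q_2}+e_{C_4}+2e_{C_2}.
\end{gather*}
Two single Wilson loops with half-odd-integer spins $j,j'$ thus have inner product
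$4\min(j,j')+2$.

\subsection{Larger gauge groups}

Formula (\ref{Gl:Wilson}) and the first step of the last proof hold for any $G$, with
irreducible representations in place of spins. We obtain a criterion in terms of
dimension data, in the sense of Larsen and Pink \cite{LP}.

\begin{Corollary}
Products of separate Wilson loops span $D/D_0$ if and only if every closed subgroup
$H\subset G$ is determined up to conjugacy by the function $W\mapsto\dim W^H$.
\end{Corollary}

This fails for $SU(27)$, by a classical example of Gassmann type. Embed $(\Z/3)^3$
and the Heisenberg group of order $27$ by their regular representations. Both groups
have exponent three, so every nontrivial element acts as a product of nine
$3$-cycles. All these matrices are conjugate in $SU(27)$. Hence the two subgroups
have the same dimension data.

However, for distinct basis loops the Wilson loop $\tr A(l_1l_2l_1^{-1}l_2^{-1})$ has
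mean $27$ times the probability that two random elements commute. This equals the
number of conjugacy classes, which is $27$ for the first group and $11$ for the
second. So this loop is not equivalent to any combination of products of separate
Wilson loops.

\section{Summary and Outlook}

\subsection{Summary of the work}

For any compact Lie gauge group, the automorphism-invariant content of a
gauge-invariant spin network function is its list of expectation values in the
Ashtekar--Lewandowski measures of the closed subgroups. This determines all solutions
of the constraint and gives the Hilbert space $\Haut=\ell^2(\Sub)$. Neither depends on
the manifold $\Sigma$. For $SU(2)$, the spanning part of the conjecture of \cite{BT}
holds, linear independence fails, and the closed subgroups supply an orthonormal
basis.

\subsection{Further directions}

The space of solutions is canonical, but Corollary \ref{Cor:AllRigging} shows that the
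axioms of refined algebraic quantization do not fix the inner product. We chose
(\ref{Gl:Rigging}) because it is nondegenerate on $D/D_0$ and extends the abelian
formula. Further conditions would have to come from the dynamics. For $SU(2)$, a
volume operator cannot be inherited from a kinematical observable in our sense, apart
from combinations of the three projections found above. It would have to be defined
directly on $\Haut$.

Our argument uses an unlimited supply of new loops. It does not classify the
invariant functionals on $R^{\otimes n}$ for fixed $n$, and in particular it does not
imply the fixed-rank theorems of \cite{CDM,AG}. It would be interesting to know
whether Theorem \ref{Thm:Main} has an analogue at a finite rank depending only on $G$.

\appendix

\section{Elements from group theory and algebra}

The following classical results are used in the text. See \cite{MKS} for (A1),
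\cite{Bredon} for (A2), \cite{Hoch} for (A3), \cite{Milne} for (A4) and (A5), and
\cite{AM} for the theorems of Nakayama and Krull.

\begin{itemize}
\item[(A1)] (Nielsen, Kurosh) $\Aut(F_n)$ is generated by permutations of the
generators, the inversion $g_1\mapsto g_1^{-1}$ and the move $g_1\mapsto g_1g_2$. If
$J$ is a free factor of a group and $M$ is a subgroup, then $J\cap M$ is a free factor
of $M$.

\item[(A2)] A smooth action of a compact Lie group on a compact manifold has finitely
many conjugacy classes of isotropy groups.

\item[(A3)] $G$ is a Zariski dense maximal compact subgroup of $\GC$, and every compact
subgroup of $\GC$ is conjugate into $G$. A complex reductive group is the
complexification of any of its maximal compact subgroups.

\item[(A4)] (Cartier) A commutative Hopf algebra over $\C$ is reduced. If a complex
affine algebraic group $H$ admits a left-invariant functional $\lambda$ on $\C[H]$ with
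$\lambda(1)=1$, then $H$ is reductive. In that case $\lambda$ maps the matrix of each
representation $W$ to the equivariant projection onto $W^H$.

\item[(A5)] For reductive $H\subset\GC$, the algebra $R^H$ is finitely generated. It is
the coordinate ring of the smooth affine variety $\GC/H$, and $\GC\to\GC/H$ is a
submersion.

\item[(A6)] A field of countable dimension over $\C$ equals $\C$, since for
transcendental $t$ the elements $(t-z)^{-1}$, $z\in\C$, are linearly independent.
(Nakayama) Elements of a finitely generated module over a local ring generate it if
they do so modulo the maximal ideal. (Krull) In a Noetherian local ring, the powers of
the maximal ideal have zero intersection.
\end{itemize}

\end{document}
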